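\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Per}{Per}
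\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Periods and algebraic subsets of character varieties]
{Periods, algebraic subsets of character varieties and a crystallographic restriction for Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-abelian Hodge theory identifies the moduli space $\cM(G)$ of $G$-Higgs bundles on a compact Riemann surface with the character variety $\cR(G)$ by a transcendental map. For every complex semisimple $G$ we prove an inequality relating the two algebraic structures. If a sequence diverges inside an algebraic or semialgebraic subset of $\cR(G)$ of dimension $d$, then the real periods of its limiting spectral curve span a rational vector space of dimension at most $d$. It follows that a subvariety of $\cM(G)$ which is semialgebraic in $\cR(G)$ has a Hitchin image which, at infinity, is linear in period coordinates.

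We apply this to the automorphisms of $\cM(G)$ that multiply the Higgs field by a root of unity of order $n$. Their fixed loci can contain an unbounded semialgebraic set of representations only if $n=1,2,3,4$ or $6$, and all five orders occur. On a very general curve of genus at least $\dim G$ only $n=1,2$ remain, which are the orders that give subgroups and real forms. For $E_8$ and several other groups, a single ray of cyclic Higgs bundles is Zariski dense in a component of $\cR(G)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq 2$, with canonical bundle $K$, and a connected complex semisimple Lie group $G$, with centre $Z$. Two algebraic varieties are attached to them: the moduli space $\cM(G)$ of polystable $G$-Higgs bundles $(E,\varphi)$, and the affine variety $\cR(G)$ of conjugacy classes of reductive representations of $\pi_1(X)$ in $G$. The theorems of Hitchin, Donaldson, Corlette and Simpson give a homeomorphism
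$$
\Psi:\cM(G)\longrightarrow\cR(G)
$$
(see \cite{hitchin1987,simpson1994}). It is obtained by solving a non-linear differential equation, and an algebraic condition on one side seldom has a known meaning on the other.

Garc\'{\i}a-Prada and Ramanan \cite{GPR} study a large class of subvarieties for which such a meaning can be sought. These are the fixed loci of the automorphisms
\begin{equation}\label{iota}
\iota(a,\alpha,\zeta):(E,\varphi)\longmapsto(a(E)\otimes\alpha,\ \zeta\, a(\varphi)),
\end{equation}
where $a\in\Out(G)$, $\alpha\in H^1(X,Z)$ and $\zeta$ is a root of unity. For $\zeta=1$ they find representations in reductive subgroups of $G$. For involutions with $\zeta=-1$ they find representations in real forms and their normalizers. For other values of $\zeta$ the fixed points are the cyclic Higgs bundles, and they observe that no such interpretation is available in general. This raises two questions. Can cyclic Higgs bundles be described by any algebraic conditions on their holonomy? More generally, which subvarieties of $\cM(G)$ can be so described? To include real forms and their components one must allow real equations and inequalities, that is, semialgebraic subsets of $\cR(G)$. For the abelian group $\C^*$, the subvarieties that are complex algebraic on both sides were determined by Simpson \cite{simpson1993}, and they turn out to be linear.

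We approach these questions through an inequality which holds for all algebraic subsets of $\cR(G)$. Let $h:\cM(G)\to\cB$ be the Hitchin map. A point $b\in\cB$ determines a spectral curve carrying a tautological $1$-form $\lambda$. Let $r(b)$ be the dimension over $\Q$ of the span of the periods of $\re\lambda$ on the normalization of this curve. For $Y\subset\cR(G)$, let $C(Y)\subset\cB$ be the cone of directions in which $h(\Psi^{-1}(Y))$ goes to infinity. We prove that
\begin{equation}\label{main-inequality}
r(b)\leq\dim Y\qquad\text{for every } b\in C(Y).
\end{equation}
Here $Y$ is either a complex subvariety, with its complex dimension, or a semialgebraic set, with its real dimension. The spectral curve may be singular, reducible or non-reduced. In particular $C(Y)$ has Hausdorff dimension at most $\dim Y$. For a torus the Hitchin map is essentially $\log|\cdot|$, and this is the upper bound in the theorem of Bieri and Groves \cite{BG}.

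Now let $V\subset\cM(G)$ be a closed irreducible subvariety, and let $B$ be a component of the cone at infinity of $h(V)$. The generic value $r(B)$ of $r$ on $B$ is at least $\dim_\R B$. Equality means that $B$ is linear in period coordinates. We show that every semialgebraic set $Y$ containing $\Psi(V)$ satisfies
$$
\dim_\R Y-\dim_\R V\ \geq\ r(B)-\dim_\R B .
$$
This is an inequality of Ax--Lindemann type. In particular, if $\Psi(V)$ is semialgebraic then $B$ is linear.

For the automorphisms (\ref{iota}) the outcome is a crystallographic restriction. If the fixed locus contains even one unbounded semialgebraic arc of representations, then $\zeta$ has order $1,2,3,4$ or $6$. The orders $3,4,6$ do occur, on curves with many automorphisms. On a very general curve of genus $g\geq\dim G$ they do not. On such a curve, therefore, the two cases $\zeta=\pm1$ interpreted in \cite{GPR} are the only ones in which a non-compact fixed component can be described algebraically in terms of representations. The failure in the other cases can be extreme. For instance, the cyclic Higgs bundles in the Hitchin component of $E_8$ form a manifold of real dimension $118(g-1)$, and almost every ray in it is Zariski dense in a component of $\cR(E_8)$, of complex dimension $496(g-1)$.

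The use of valuations to study divergent representations goes back to Morgan and Shalen \cite{MS}, and to Parreau \cite{parreau} in higher rank. For $\SL(2,\C)$ it was related to the Hitchin map by Daskalopoulos, Dostoglou and Wentworth \cite{DDW}. The corresponding picture in higher rank, in terms of harmonic maps to buildings, is due to Katzarkov, Noll, Pandit and Simpson \cite{KNPS}. The asymptotics they predicted were proved, in increasing generality, by Collier and Li \cite{CL}, Mochizuki \cite{mochizuki}, and Sagman and Smillie \cite{SS}. The closest recent work is the proof of the geometric $P=W$ conjecture by Huang and Su \cite{HS}. They recover the limiting Hitchin coefficients from the growth of regular functions, and identify the homotopy type of the boundary of the whole character variety. We are concerned instead with its subvarieties. The additional step that this requires is a descent theorem: the periods of the limit lie in the value group of the field generated by the traces.

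Our method sees only what happens at infinity. It gives no information about bounded sets, such as the components of fixed loci that lie in the nilpotent cone. We also do not prove that $C(Y)$ has dimension exactly $\dim Y$ when $Y$ is complex.

In Section \ref{periods} we define the period rank and the limit cone. Section \ref{norms} treats harmonic families of non-archimedean norms and proves the descent theorem. In Section \ref{large} we show that a divergent sequence of Higgs bundles produces such a family. The general results are Theorems \ref{period-inequality} and \ref{ax-lindemann} in Section \ref{algebraic}. In Section \ref{fixed} we turn to finite order automorphisms and prove Theorems \ref{crystallographic} and \ref{very-general}. Section \ref{cyclic} works out the case of the Hitchin component, and gives the examples of orders $3$, $4$ and $6$.

\section{Spectral curves and their periods}\label{periods}

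\subsection{The period rank}

We write $N=\dim G$. The variety $\cM(G)$ is quasi-projective, and the Hitchin map
$$
h:\cM(G)\longrightarrow\cB=\bigoplus_j H^0(X,K^{d_j})
$$
is proper \cite{hitchin1987,simpson1994}. It is equivariant for the action of $\C^*$ that scales $\varphi$ and has weights $d_j$ on $\cB$. We denote the latter action by $t\cdot b$. One has $\dim\cR(G)=2\dim\cB=N(2g-2)$.

The characteristic polynomial $\chi_b$ of $\ad\varphi$ depends only on $b=h(E,\varphi)$. The map $b\mapsto\chi_b$ is finite, since it is weighted homogeneous and only $b=0$ has all eigenvalues zero. The polynomial $\chi_b$ cuts out a curve in the total space of $K$. Let $S_b$ be the normalization of the underlying reduced curve. This is a compact Riemann surface, usually disconnected. It comes with a projection $p:S_b\to X$ and a holomorphic $1$-form $\lambda_b$, the pull-back of the tautological form.

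\begin{definition}
The {\bf period space} of $b\in\cB$ is
$$
\Per(b)=\Big\{\re\int_c\lambda_b\;:\;c\in H_1(S_b,\Q)\Big\}\subset\R .
$$
The {\bf period rank} of $b$ is $r(b)=\dim_\Q\Per(b)$.
\end{definition}

Equivalently, $r(b)$ is the dimension of the smallest subspace of $H^1(S_b,\Q)$ whose real span contains $[\re\lambda_b]$. A holomorphic form is determined by its real periods, so $r(b)=0$ only for $b=0$.

\subsection{Period coordinates}

Let $B\subset\cB$ be an irreducible subvariety. Normalize the reduced family of spectral curves over $B$ and apply generic smoothness. This gives a smooth dense open subset $B^\circ\subset B$ over which the $S_b$ form a smooth projective family, with a morphism to the total space of $K$. We shrink $B^\circ$ so that $b\mapsto\chi_b$ is an immersion on it. Over a ball $U\subset B^\circ$ the cohomology of the family is constant, and we have the {\bf period map}
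$$
\Pi:U\longrightarrow H^1(S,\C),\qquad b\longmapsto[\lambda_b].
$$

\begin{lemma}\label{immersion}
The differential of $\Pi$ at $b$ is injective, with image in $H^{1,0}(S_b)$. Hence $\re\Pi$ is an immersion.
\end{lemma}

\begin{proof}
Lift $\xi\in T_bU$ to a smooth vector field $\tilde\xi$ along $S_b$. By Cartan's formula, $d\Pi(\xi)$ is represented by the restriction to $S_b$ of $i_{\tilde\xi}\,d\lambda$. The holomorphic $2$-form $d\lambda$ vanishes on the fibres of the family, so this restriction does not depend on the lift. Using local holomorphic lifts we see that it is holomorphic. Away from the branch points we may choose the lift that keeps the point of $X$ fixed. The form is then the derivative of the corresponding root of $\chi_b$. If its class is zero, all these derivatives vanish, and hence $\xi=0$. The last assertion holds because $\re$ is injective on $H^{1,0}$.
\end{proof}

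Let $W\subset H^1(S,\Q)$ be the smallest subspace with $\re\Pi(U)\subset W_\R$, and put $r(B)=\dim W$. By analytic continuation $r(B)$ does not depend on $U$. Lemma \ref{immersion} gives $r(B)\geq2\dim B$. We say that $B$ is {\bf linear} if equality holds, by analogy with linear subvarieties of strata of differentials.

\begin{proposition}\label{rank}
(1) One has $r(b)=r(B)$ for almost every $b\in B$.

(2) If $B$ is linear, then $\re\Pi$ is a local diffeomorphism to $W_\R$, and $W$ is a Hodge substructure of $H^1(S_b,\Q)$ for every $b\in U$.

(3) The set $\{b\in\cB: r(b)\leq d\}$ has Hausdorff dimension at most $d$.
\end{proposition}

\begin{proof}
Each of the countably many proper subspaces of $W$ cuts out a proper real analytic subset of $U$. This proves (1). In (2), Lemma \ref{immersion} and the equality of dimensions give the first assertion, and also $W_\C=d\Pi(T_bU)\oplus\overline{d\Pi(T_bU)}$.

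For (3), by induction on the dimension $\cB$ is a finite union of sets of the form $B^\circ$. Cover each of them by countably many balls on which $\re\Pi$ is bi-Lipschitz. In such a ball, the points with $r(b)\leq d$ are sent into a countable union of linear spaces of dimension at most $d$.
\end{proof}

\subsection{Limit cones}

For $T\subset\cB$, let $T_\infty$ be the set of limits of sequences $t_i^{-1}\cdot b_i$, with $b_i\in T$ and real $t_i\to+\infty$. The {\bf limit cone} of $Y\subset\cR(G)$ is
$$
C(Y)=\big(h(\Psi^{-1}(Y))\big)_\infty .
$$
We call $Y$ {\bf unbounded} if its closure is not compact. Since $h$ is proper, the limit cone of an unbounded set contains a non-zero point.

\begin{lemma}\label{cone}
If $T\subset\cB$ is a closed irreducible subvariety, then $T_\infty$ is a closed subvariety of pure dimension $\dim T$.
\end{lemma}

\begin{proof}
The closure of $\{(s,s\cdot b):s\in\C^*,\ b\in T\}$ in $\C\times\cB$ is irreducible of dimension $\dim T+1$. Its fibre over $s=0$ contains $T_\infty$ and has pure dimension $\dim T$. On this closure the holomorphic function $s$ is nowhere locally constant, so it is an open map. Hence every point of the fibre is a limit of points with $s>0$.
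\end{proof}

\section{Harmonic norms over valued fields}\label{norms}

In this section all fields carry a non-archimedean absolute value and are {\bf spherically complete}: every decreasing sequence of closed discs has non-empty intersection. We fix a metric on $X$ and a subset $X^\circ\subset X$ with finite complement. We write $\tX^\circ$ for the preimage of $X^\circ$ in the universal cover $\tX$.

\subsection{Norms and frames}

We use the following facts about an ultrametric norm on a finite-dimensional vector space over such a field (see \cite[Ch.~2]{BGR} and \cite{BE}). A basis $(e_j)$ is {\bf orthogonal} if $\|\sum a_je_j\|=\max|a_j|\,\|e_j\|$ for all scalars $a_j$. Orthogonal bases exist, and an orthogonal basis of a subspace extends to one of the whole space. The norm induces norms on exterior powers and on extensions of scalars, and an orthogonal basis induces orthogonal bases of these. Any basis satisfies
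\begin{equation}\label{hadamard}
\|e_1\wedge\dots\wedge e_m\|\leq\|e_1\|\cdots\|e_m\|,
\end{equation}
with equality exactly when it is orthogonal.

\begin{definition}
Let $V$ be a finite-dimensional representation of $\pi_1(X)$ over $\FF$. A {\bf harmonic norm} on $V$ is a family of norms $\|\cdot\|_x$, for $x\in\tX$, with the following properties.

(1) $\|\gamma v\|_{\gamma x}=\|v\|_x$ for all $\gamma\in\pi_1(X)$.

(2) $\|v\|_x\leq e^{C\,d(x,y)}\|v\|_y$ for some constant $C$.

(3) Every point of $\tX^\circ$ lies in a disc $\Delta$ for which there is a basis $(e_j)$ of $V$, orthogonal at all $x\in\Delta$, such that the functions $u_j(x)=\log\|e_j\|_x$ are harmonic on $\Delta$.
\end{definition}

We call such a basis a {\bf frame} and the $u_j$ its {\bf exponents}. The multiset of the forms $du_j$ is the {\bf spectrum}. A harmonic norm is an equivariant harmonic map to a building which lies locally in apartments, but we shall not need that language.

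\begin{lemma}\label{maximum}
Let $\delta$ be a continuous function on $\tX$ such that $\delta\circ\gamma-\delta$ is constant for each $\gamma\in\pi_1(X)$. Suppose that $\tX^\circ$ is covered by discs on each of which $\delta$ is the maximum of finitely many harmonic functions. Then $\delta$ is harmonic, and on each of these discs it coincides with one of those functions.
\end{lemma}

\begin{proof}
The function $\delta$ is continuous and subharmonic off a discrete set, hence subharmonic. The current $d^c\delta$ descends to $X$. So $dd^c\delta$ is an exact positive measure on $X$, and it vanishes. On one of the discs, choose a function of the given collection that agrees with $\delta$ at some point. The difference is harmonic, has one sign and has a zero, so it vanishes identically.
\end{proof}

\subsection{Comparison of harmonic norms}

\begin{proposition}\label{comparison}
(1) Any two harmonic norms on $V$ have the same spectrum.

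(2) The exponents of two frames of one harmonic norm agree locally, up to order and up to constants in $\log|\FF^*|$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ and $\|\cdot\|'$ be harmonic norms. Let $\kappa_m(x)$ be the logarithm of the operator norm of the identity map from $(\Lambda^mV,\|\cdot\|'_x)$ to $(\Lambda^mV,\|\cdot\|_x)$. Take frames $(e_l)$ and $(e'_j)$ on a disc $\Delta$, with exponents $u_l$ and $u'_j$, and write $e'_j=\sum_l g_{lj}e_l$. Then
$$
\kappa_1=\max_{l,j}\,\big(\log|g_{lj}|+u_l-u'_j\big).
$$
The function $\kappa_m$ is given in the same way by the minors of $(g_{lj})$. It is invariant under $\pi_1(X)$, so by Lemma \ref{maximum} it is constant. After reordering the frames, the maximum above is attained by $(l,j)=(1,1)$ throughout $\Delta$.

Replace $e_1$ by $e'_1/g_{11}$, and replace $e'_j$ by $e'_j-(g_{1j}/g_{11})e'_1$ for $j>1$. By the maximality just stated, neither change increases the norm of a basis vector anywhere on $\Delta$. Neither changes the top exterior product. By (\ref{hadamard}) the new bases are frames with the same exponents.

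Both norms now split orthogonally as $\FF e_1\oplus V_1$, where $V_1$ is spanned by the $e_l$ with $l>1$. The operator norm on $V_1$ is at most $e^{\kappa_1}$. Expanding minors along a row, we find that the function playing the role of $\kappa_m$ for $V_1$ is $\kappa_{m+1}-\kappa_1$, which is again constant. We may thus repeat the step on $V_1$. In the end, with $\kappa_0=0$, we obtain
$$
u'_j-u_j+(\kappa_j-\kappa_{j-1})=\log|a_j|
$$
for some $a_j\in\FF^*$. This proves (1). If the two norms coincide then all $\kappa_j$ vanish, which proves (2).
\end{proof}

Let $b\in\cB$, and suppose that its reduced spectral curve is unramified over $X^\circ$. On a disc in $\tX^\circ$, let $\lambda_1,\dots,\lambda_N$ be the roots of $\chi_b$, listed with multiplicity. Any two of them are either identical or nowhere equal. We say that a harmonic norm is {\bf of type $b$} if its spectrum is $\{-2\re\lambda_j\}$.

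\begin{corollary}\label{value-group}
If a representation over $\FF$ has a harmonic norm of type $b$, then $\Per(b)$ lies in the $\Q$-span of $\log|\FF^*|$.
\end{corollary}

\begin{proof}
Consider the germs of exponents at a point, modulo constants in $\log|\FF^*|$. By Proposition \ref{comparison} and equivariance, they form a locally constant sheaf of finite sets on $X^\circ$. Let $c$ be a loop in $p^{-1}(X^\circ)\subset S_b$ starting on the sheet $\lambda_j$. Continuation along $p(c)$ changes $u_j$ into $u_j-2\re\int_c\lambda_b$. By finiteness, some positive multiple of $\re\int_c\lambda_b$ lies in $\log|\FF^*|$. Such loops generate $H_1(S_b,\Q)$.
\end{proof}

\subsection{Descent to the trace field}

\begin{proposition}\label{restriction}
Let $V$ be a representation over $\FF$ with a harmonic norm. Let $\LL\subset\FF$ be a spherically complete subfield, and let $W\subset V$ be an invariant $\LL$-subspace of finite dimension.

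(1) The restriction of the norm to $W$ is a harmonic norm over $\LL$.

(2) If $\LL=\FF$, the quotient norm on $V/W$ is harmonic, and the spectrum of $V$ is the union of those of $W$ and $V/W$.
\end{proposition}

\begin{proof}
Only the existence of frames needs proof. Let $(e_j)$ be a frame of $V$ on $\Delta$. Let $W_j\subset\FF e_j$ be the image of $W$ under the $j$th projection. Then $V'=\bigoplus W_j$ is a finite-dimensional $\LL$-space containing $W$. The norms on $\FF e_j$ at different points of $\Delta$ are proportional. Choosing an orthogonal basis of each $W_j$, we therefore obtain a basis $(v_l)$ of $V'$ which is orthogonal throughout $\Delta$ and for which each $\log\|v_l\|_x$ is harmonic.

Fix a non-zero $w\in\det_\LL W$ and put $\delta(x)=\log\|w\|_x$, for $x\in\tX$. If the $w_I$ are the Pl\"ucker coordinates of $w$ in the basis $(v_l)$, then on $\Delta$
$$
\delta=\max_I\Big(\log|w_I|+\sum_{l\in I}\log\|v_l\|\Big).
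$$
By Lemma \ref{maximum}, a single $I$ attains the maximum throughout $\Delta$. The space $W$ has a basis
$$
v'_l=v_l+\sum_{m\notin I}c_{lm}v_m\qquad(l\in I),
$$
where $c_{lm}=\pm w_J/w_I$ and $J$ is obtained from $I$ by replacing $l$ with $m$. The maximality of $I$ says that $\|c_{lm}v_m\|_x\leq\|v_l\|_x$ on $\Delta$. By (\ref{hadamard}), the $v'_l$ for $l\in I$, together with the $v_m$ for $m\notin I$, form an orthogonal basis of $V'$ with the same norms as before. This proves (1). For (2), run the same argument with $V'=V$ and $v_l=e_l$.
\end{proof}

\begin{theorem}\label{descent}
Let $\FF$ be algebraically closed of characteristic zero, and let $V$ be a representation over $\FF$ with a harmonic norm of type $b$. Let $\LL_0\subset\FF$ be any algebraically closed subfield, not necessarily complete, that contains the traces of all elements of $\pi_1(X)$. Then
$$
\Per(b)\subset\log|\LL_0^*| .
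$$
\end{theorem}

\begin{proof}
By Zorn's lemma there is a maximal algebraically closed subfield $\LL\supset\LL_0$ of $\FF$ with $|\LL^*|=|\LL_0^*|$. We claim that $\LL$ is spherically complete. Otherwise, let $D_m$ be decreasing discs of $\LL$, with centres $a_m$ and empty intersection. Some $z\in\FF$ lies in all the corresponding discs of $\FF$. Any $a\in\LL$ lies outside some $D_m$, and then $|z-a|=|a_m-a|\in|\LL^*|$. Thus $\LL(z)$ has the same value group as $\LL$. This group is divisible, so the algebraic closure of $\LL(z)$ has it too. This contradicts maximality.

By part (2) of Proposition \ref{restriction}, the semisimplification of $V$ has a harmonic norm of type $b$. So we may assume that $V$ is semisimple. A semisimple representation whose character takes values in an algebraically closed subfield is defined over that subfield. Hence $V=W\otimes_\LL\FF$ for an invariant $\LL$-subspace $W$. By part (1) of Proposition \ref{restriction}, $W$ inherits a harmonic norm. Extending scalars gives a second harmonic norm on $V$, whose spectrum is that of $W$. By Proposition \ref{comparison} it is of type $b$. Now apply Corollary \ref{value-group} to $W$.
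\end{proof}

\section{Higgs bundles with large Higgs field}\label{large}

In this section $(E_i,\varphi_i)$ is a sequence in $\cM(G)$, and $t_i\geq1$ are real numbers with
$$
t_i\to\infty,\qquad t_i^{-1}\cdot h(E_i,\varphi_i)\to b .
$$
We take for $X^\circ$ the set over which the reduced spectral curve of $b$ is unramified. Put $\rho_i=\Ad\Psi(E_i,\varphi_i)$ and $\Phi_i=\ad\varphi_i$. The flat connection of $\rho_i$ is $\nabla_i+\Phi_i+\Phi_i^*$, where $\nabla_i$ is the Chern connection of the harmonic metric.

On the space $\C^N$ of flat sections over $\tX$, the harmonic metric is an equivariant family of Hermitian norms $|\cdot|_{i,x}$. We normalize it to be the standard norm at a base point. Since $\Tr\Phi_i=0$, the induced norm on $\Lambda^N\C^N$ is standard at every point.

\subsection{Asymptotics of the harmonic metric}

The results of this subsection are a form of the asymptotics in \cite{mochizuki,SS}. The passage from a segment to a disc follows an idea of \cite{KNPS}. We include proofs because we need arbitrary sequences and arbitrary $b$.

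\begin{lemma}\label{decoupling}
One has $|\Phi_i|\leq Ct_i$. If $\Phi_i=t_if_i\,dz$ in a local coordinate, then $[f_i,f_i^*]\to0$ and $t_i^{-1}\nabla_if_i\to0$, locally uniformly.
\end{lemma}

\begin{proof}
Let $z_i$ be points in a compact part of the chart, and use the coordinate $w=t_i(z-z_i)$. Then $\Phi_i=f_i\,dw$, and the eigenvalues of $f_i$ are bounded. Simpson's estimate bounds the Higgs field of a harmonic bundle at the centre of the unit disc in terms of the rank and a bound for the eigenvalues on the disc (\cite[Lemma 2.7]{simpson1992}, \cite[\S2]{mochizuki}). So $f_i$ is bounded.

The harmonic metrics are thus harmonic maps to $\SL(N,\C)/\SU(N)$ with uniformly bounded differential, defined on discs that exhaust the $w$-plane. Translate them so that they agree at $w=0$. By elliptic regularity a subsequence converges smoothly on compact sets. The limit is a harmonic bundle on $\C$ with bounded Higgs field $f\,dw$. Hitchin's equation gives
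$$
\partial_w\partial_{\bar w}|f|^2=|\nabla_wf|^2+|[f,f^*]|^2 .
$$
A bounded subharmonic function on $\C$ is constant, so both terms on the right vanish. This applies to every subsequence and every choice of the $z_i$, and the lemma follows.
\end{proof}

\begin{proposition}\label{wkb}
Every point of $\tX^\circ$ lies in a disc $\Delta$ with the following property. There are primitives $u_j$ of $-2\re\lambda_j$ on $\Delta$ with $\sum u_j=0$, and bases $e_{i,1},\dots,e_{i,N}$ of $\C^N$ with determinant of modulus one, such that
$$
\log|e_{i,j}|_{i,x}\leq t_iu_j(x)+o(t_i)\qquad(x\in\Delta).
$$
\end{proposition}

\begin{proof}
In a coordinate chart, choose a short straight segment $[y,y']$ with the given point as its midpoint. Choose its direction $\dot c$ so that the functions $a_j=-2\re\lambda_j(\dot c)$ belonging to distinct roots are nowhere equal on it. Number the roots so that $a_1\geq\dots\geq a_N$. For $x$ in a small disc $\Delta$ about the midpoint, the same inequalities hold along $[y,x]$ and $[x,y']$. Normalize the primitives by $u_j(y)=0$.

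Along any of these segments, use a $\nabla_i$-parallel unitary frame. A flat section then satisfies
$$
\dot v=t_iA_iv,\qquad A_i=-\dot cf_i-(\dot cf_i)^* .
$$
By Lemma \ref{decoupling}, $\dot A_i=o(t_i)$. The matrices $f_i$ are bounded and all their limits are normal, so the eigenvalues of the Hermitian matrix $A_i$ converge uniformly to the $a_j$. Hence every non-zero flat $m$-vector $\xi$ satisfies
\begin{equation}\label{growth}
t_i\sum_{j>N-m}a_j-o(t_i)\ \leq\ \frac{d}{ds}\log|\xi|\ \leq\ t_i\sum_{j\leq m}a_j+o(t_i).
\end{equation}

We now drop the index $i$. Choose $e_1,\dots,e_N$ orthonormal at $y$ and orthogonal at $y'$, ordered so that $\mu_j=\log|e_j|_{y'}$ is non-increasing. We claim that for every $m$
\begin{equation}\label{singular}
\sum_{j\leq m}\mu_j=t\sum_{j\leq m}u_j(y')+o(t).
\end{equation}
The left side is the logarithm of the norm of parallel transport on $m$-vectors. So (\ref{growth}) gives the inequality $\leq$, and equality is clear for $m=0$ and $m=N$.

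Suppose that $a_m>a_{m+1}$. The largest eigenvalue $\nu$ of $A$ acting on $m$-vectors is then simple, with a gap at least some fixed $\epsilon>0$. Its spectral projection $P$ therefore satisfies $\dot P=o(t)$. Write $\xi'=P\xi$ and $\xi''=\xi-\xi'$. Where $|\xi''|\leq|\xi'|$ we have
$$
\frac{d}{ds}\log|\xi'|\geq t\nu-o(t).
$$
Where $|\xi''|=|\xi'|$ we also have
$$
\frac{d}{ds}\log|\xi''|\leq t(\nu-\epsilon)+o(t).
$$
Thus a solution that starts with $\xi''=0$ stays in the cone $|\xi''|\leq|\xi'|$, and its growth proves (\ref{singular}) for this $m$. For the remaining $m$, note that the left side of (\ref{singular}) is concave in $m$, while the sum on the right is affine between consecutive values already treated. This proves the claim.

Now let $\omega=e_1\wedge\dots\wedge e_m$ and $\omega'=e_m\wedge\dots\wedge e_N$. Apply the upper bound in (\ref{growth}) to $\omega$ along $[y,x]$. Apply the lower bound to $\omega'$ along $[x,y']$, and use (\ref{singular}). We obtain
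$$
\log|\omega|_x\leq t\sum_{j\leq m}u_j(x)+o(t),\qquad
\log|\omega'|_x\leq t\sum_{j\geq m}u_j(x)+o(t).
$$
The Hadamard--Fischer inequality for the Gram matrix of the $e_j$ at $x$ reads
$$
|e_m|_x\,|e_1\wedge\dots\wedge e_N|_x\leq|\omega|_x\,|\omega'|_x .
$$
The second factor on the left equals $1$, and $\sum u_j=0$. The result follows.
\end{proof}

\subsection{The limiting representation}

Fix a non-principal ultrafilter on the set of indices; limits in this subsection are taken along it. On the ring of complex sequences $z=(z_i)$ with $|z_i|\leq e^{Ct_i}$ for some $C$, put $|z|=\lim|z_i|^{1/t_i}$. The quotient by the sequences with $|z|=0$ is {\bf Robinson's field} $\FF$. It is algebraically closed and spherically complete (see \cite{luxemburg,parreau}). It contains $\C$, on which the absolute value is trivial.

\begin{proposition}\label{limit}
The sequence $(\rho_i)$ defines a representation of $\pi_1(X)$ on $\FF^N$, and
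$$
\|v\|_x=\lim|v_i|_{i,x}^{1/t_i}
$$
is a harmonic norm of type $b$ on it.
\end{proposition}

\begin{proof}
Lemma \ref{decoupling} gives $|v|_{i,x}\leq e^{Ct_id(x,y)}|v|_{i,y}$. Together with equivariance, this shows that the entries of $\rho_i(\gamma)$ define elements of $\FF$. It also shows that the $\|\cdot\|_x$ are well-defined norms with properties (1) and (2) of the definition.

The bases in Proposition \ref{wkb} define a basis $(e_j)$ of $\FF^N$ with $\|e_j\|_x\leq e^{u_j(x)}$. If $v=\sum a_je_j$, Cramer's rule and Hadamard's inequality give
$$
|a_j|\leq\|v\|_x\prod_{l\neq j}\|e_l\|_x\leq\|v\|_x\,e^{-u_j(x)} .
$$
Hence $\|v\|_x=\max_j|a_j|e^{u_j(x)}$, so $(e_j)$ is a frame with exponents $u_j$.
\end{proof}

\section{Algebraic subsets of $\cR(G)$ and $\cM(G)$}\label{algebraic}

A subset of $\cR(G)$ is {\bf semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities in the real and imaginary parts of regular functions. We refer to \cite{BCR} for the basic properties of such sets.

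\subsection{The period inequality}

\begin{theorem}\label{period-inequality}
Let $Y\subset\cR(G)$ be a complex algebraic subset of complex dimension $d$, or a semialgebraic subset of real dimension $d$. Then
$$
r(b)\leq d\qquad\text{for every } b\in C(Y).
$$
In particular, $C(Y)$ has Hausdorff dimension at most $d$.
\end{theorem}

\begin{proof}
Any $d+1$ regular functions on $\cR(G)$ satisfy a non-zero complex polynomial relation on $Y$. This is clear in the complex case. In the semialgebraic case, the image of $Y$ in $\C^{d+1}=\R^{2d+2}$ lies in a real algebraic set of dimension at most $d$. The complexification of this set has complex dimension at most $d$, and so does its image under $(x,y)\mapsto x+\sqrt{-1}\,y$.

Write $b=\lim t_i^{-1}\cdot h(E_i,\varphi_i)$ with $\Psi(E_i,\varphi_i)\in Y$, and form the representation of Proposition \ref{limit}. Let $\LL_0\subset\FF$ be the algebraic closure of the field generated over $\C$ by its traces. The functions $\rho\mapsto\Tr\Ad\rho(\gamma)$ are regular, and the relations between them on $Y$ persist in $\FF$. So $\LL_0$ has transcendence degree at most $d$ over $\C$.

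Suppose that the numbers $\log|z_1|,\dots,\log|z_m|$ are linearly independent over $\Q$, with $z_j\in\LL_0^*$. Then distinct monomials in the $z_j$ have distinct absolute values, so the $z_j$ are algebraically independent over $\C$. Therefore $\dim_\Q\log|\LL_0^*|\leq d$, and Theorem \ref{descent} gives $r(b)\leq d$. The last assertion follows from part (3) of Proposition \ref{rank}.
\end{proof}

Since $r(\cB)\geq2\dim\cB=\dim\cR(G)$, we obtain the following.

\begin{corollary}
For almost every $b\in\cB$, the Zariski closure of any set $Y\subset\cR(G)$ with $b\in C(Y)$ contains an irreducible component of $\cR(G)$.
\end{corollary}

\subsection{Subvarieties of $\cM(G)$}

Theorem \ref{period-inequality} takes no account of the fibres of the Hitchin map. For a subvariety of $\cM(G)$ they can be brought in by a topological argument.

\begin{lemma}\label{skeleton}
Let $Y$ be a semialgebraic set of dimension $d$, and let $0\leq m\leq d$. There is a semialgebraic subset $Y'\subset Y$, of dimension at most $d-m$, with $H^m(Y\setminus Y',\Q)=0$.
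\end{lemma}

\begin{proof}
By the triangulation theorem we may regard $Y$ as a union of open simplices of a finite complex. Let $Y'$ be the union of those of dimension at most $d-m$. Let $\mathcal S$ be the set of the others, which is empty if $m=0$.

Use the coordinates of the barycentric subdivision. Shrink to zero the coordinates belonging to the barycentres of simplices not in $\mathcal S$, and renormalize. Each point of $Y\setminus Y'$ stays in its own open simplex. This is a deformation retraction of $Y\setminus Y'$ onto the complex of chains in $\mathcal S$. The simplices in $\mathcal S$ have at most $m$ different dimensions, so that complex has dimension less than $m$.
\end{proof}

\begin{theorem}\label{ax-lindemann}
Let $V\subset\cM(G)$ be a closed irreducible algebraic subvariety, and let $B$ be an irreducible component of $h(V)_\infty$.

(1) Every semialgebraic set $Y\supset\Psi(V)$ satisfies
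$$
\dim_\R Y-\dim_\R V\ \geq\ r(B)-\dim_\R B .
$$

(2) If $\Psi(V)$ is semialgebraic, then $B$ is linear. In particular, for general $b\in B$ the form $\lambda_b$ is pulled back from an abelian variety of dimension $\dim h(V)$.
\end{theorem}

\begin{proof}
Let $k=\dim V-\dim h(V)$. By Lemma \ref{cone}, $k=\dim V-\dim B$. Apply Lemma \ref{skeleton} to $Y$ with $m=2k$.

Let $\eta\in H^2(\cM(G),\Q)$ be an ample class. Every fibre $F$ of $V\to h(V)$ is projective of dimension at least $k$, so $\eta^k$ has non-zero restriction to $F$. On the other hand $\eta^k$ vanishes on $\Psi^{-1}(Y\setminus Y')$. Hence $\Psi(F)$ meets $Y'$. It follows that $h(V)\subset h(\Psi^{-1}(Y'))$, and so $B\subset C(Y')$. By Theorem \ref{period-inequality} and part (1) of Proposition \ref{rank},
$$
r(B)\leq\dim_\R Y'\leq\dim_\R Y-2k .
$$
This is (1). For (2), take $Y=\Psi(V)$ and use part (2) of Proposition \ref{rank}.
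\end{proof}

\section{Finite order automorphisms and representations}\label{fixed}

Let $\iota=\iota(a,\alpha,\zeta)$ be as in (\ref{iota}), and let $n$ be the order of $\zeta$. We write $\cR(G)^\iota$ for the image under $\Psi$ of the fixed locus of $\iota$. The groups $\Out(G)$ and $H^1(X,Z)$ act algebraically on $\cR(G)$. The map $\varphi\mapsto-\varphi$ acts through the conjugation of $G$ with respect to a compact real form (see \cite[\S8]{GPR}). Thus $\cR(G)^\iota$ is a real algebraic set when $n\leq2$.

\subsection{The crystallographic restriction}

\begin{definition}
Let $\mathcal E$ be an elliptic curve. An {\bf $\mathcal E$-spectral cover} of $X$ is a connected compact Riemann surface $S$ with non-constant maps $p:S\to X$ and $q:S\to\mathcal E$, such that the ramification divisor of $q$ contains that of $p$. Its {\bf degree} is the degree of $p$.
\end{definition}

The condition on ramification says that $dq$ is a holomorphic section of $p^*K$.

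\begin{theorem}\label{crystallographic}
Suppose that $\cR(G)^\iota$ contains an unbounded semialgebraic set. Then
$$
n\in\{1,2,3,4,6\}.
$$
If $n\geq3$, then moreover $X$ has a $\C/\Z[\zeta]$-spectral cover of degree less than $\dim G$.
\end{theorem}

\begin{proof}
By the curve selection lemma, $\cR(G)^\iota$ contains an unbounded semialgebraic set $Y$ of dimension one. Choose $b\neq0$ in $C(Y)$. By Theorem \ref{period-inequality}, $r(b)=1$. After rescaling $b$, we may assume that $w=[\re\lambda_b]$ is a non-zero rational class.

The characteristic polynomial of $\ad\varphi$ is unchanged by $a$ and by $\alpha$. So the spectral curve of a fixed point of $\iota$ is invariant under multiplication by $\zeta$. The same holds for the limit $b$. Thus $S_b$ has an automorphism $\sigma$ with $\sigma^*\lambda_b=\zeta\lambda_b$, and
$$
\sigma^*w+(\sigma^{-1})^*w=(\zeta+\bar\zeta)\,w .
$$
The left side is rational. Hence $\zeta+\bar\zeta\in\Q$, which means that $n\in\{1,2,3,4,6\}$.

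Let $n\geq3$. Both $w$ and $\sigma^*w$ are rational, so every period $z$ of $\lambda_b$ has $\re z\in\Q$ and $\re(\zeta z)\in\Q$. This means that $z\in\Q(\zeta)$. Some positive multiple of $\lambda_b$ therefore has all its periods in $\Z[\zeta]$. Integrating it on a component $S$ of $S_b$ where it is non-zero gives the map $q$. The form $\lambda_b$ is a section of $p^*K$ by construction, and the degree of $S$ over $X$ is at most the number of roots of $G$.
\end{proof}

\subsection{Very general curves}

A property holds for a {\bf very general} curve if it holds outside a countable union of proper subvarieties of the moduli space of curves. The following deformation argument is in the spirit of those of Landesman and Litt \cite{LL}.

\begin{proposition}\label{no-cover}
Fix an elliptic curve $\mathcal E$. A very general curve of genus $g$ has no $\mathcal E$-spectral cover of degree at most $g$.
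\end{proposition}

\begin{proof}
The quadruples $(X,S,p,q)$ fall into countably many algebraic families. Suppose that one of them, with covers of degree $m$, dominates the moduli space of curves. We show that $m>g$.

By generic smoothness, the family has a member for which every $\mu\in H^1(X,T_X)$ extends to a first order deformation of $(S,p,q)$. Let $\kappa\in H^1(S,T_S)$ be the class of that deformation of $S$. Then $dp(\kappa)=p^*\mu$ in $H^1(S,p^*T_X)$. Since $\mathcal E$ is fixed, $dq(\kappa)=0$ in $H^1(S,\cO_S)$. Now $dq$ factors through $dp$, and so defines a non-zero homomorphism $T_X\to p_*\cO_S$. We conclude that this homomorphism induces zero on $H^1$.

Let $L\subset p_*\cO_S$ be the line subbundle generated by its image, and put $Q=p_*\cO_S/L$. The map $H^1(T_X)\to H^1(L)$ is surjective, so $H^1(L)\to H^1(p_*\cO_S)$ is zero. The long exact sequence gives
\begin{equation}\label{many-sections}
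h^0(Q)=1-\chi(L)=g-\deg L .
\end{equation}

On a Galois closure of $p$, the pull-back of $p_*\cO_S$ embeds in a trivial bundle. So every subsheaf of $p_*\cO_S$ has degree at most $0$. In particular, the subsheaf $Q'\subset Q$ generated by the global sections has $\deg Q'\leq-\deg L$. If $Q'$ has rank $m'$, it contains $\cO_X^{m'}$ with a quotient of length $\deg Q'$. Hence
$$
h^0(Q)=h^0(Q')\leq m'+\deg Q'\leq m-1-\deg L .
$$
Comparing with (\ref{many-sections}) gives $g\leq m-1$.
\end{proof}

Theorem \ref{crystallographic} and Proposition \ref{no-cover} together give the following converse to the results of \cite{GPR}.

\begin{theorem}\label{very-general}
Let $X$ be a very general curve of genus $g\geq\dim G$, and let $\iota=\iota(a,\alpha,\zeta)$ with $\zeta\neq\pm1$. Then every semialgebraic subset of $\cR(G)$ contained in $\cR(G)^\iota$ is bounded. In particular, no non-compact closed subvariety of the fixed locus has semialgebraic image in $\cR(G)$.
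\end{theorem}

\begin{remark}
Bounded semialgebraic subsets cannot be excluded. The representations in a maximal compact subgroup have $\varphi=0$, and so they are fixed by every $\iota(1,1,\zeta)$.
\end{remark}

\begin{remark}
Let $G=\Spin(8,\C)$, let $a$ be a triality, and let $\zeta^3=1$, as in \cite[\S10]{GPR}. For $\zeta=1$ the fixed locus of $\iota(a,1,\zeta)$ is an algebraic subset of $\cR(G)$. For $\zeta\neq1$, on a very general curve of genus at least $28$, it contains no unbounded semialgebraic arc.
\end{remark}

\section{Cyclic Higgs bundles in the Hitchin component}\label{cyclic}

In this section $G$ is simple and adjoint, of rank $l\geq2$ and Coxeter number $n$, and $\zeta=e^{2\pi\sqrt{-1}/n}$. Thus $n\geq3$ and $\dim G=l(n+1)$. Let $s:\cB\to\cM(G)$ be the Hitchin section \cite{hitchin1992}. The set $\Psi(s(\cB))$ is semialgebraic, since it is the image of a connected component of the space of homomorphisms from $\pi_1(X)$ to the split real form. The largest of the degrees $d_j$ is $n$. For $q\in H^0(X,K^n)\subset\cB$, the Higgs bundle $s(q)$ is fixed by $\iota(1,1,\zeta)$ (see \cite{baraglia}).

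\subsection{Zariski density}

\begin{lemma}\label{coxeter-rank}
One has $r(H^0(X,K^n))\geq[\Q(\zeta):\Q]\,(n+1)(2g-2)$.
\end{lemma}

\begin{proof}
Let $q$ have simple zeros. By homogeneity, the roots of $\chi_q$ are constant multiples of $q^{1/n}$. So one component of $S_q$ is the cyclic cover $S$ on which $q^{1/n}$ is defined, and on it $\lambda_q$ is a fixed non-zero multiple of $q^{1/n}$. Let $H_\zeta\subset H^1(S,\C)$ be the eigenspace of the deck group containing the class of this form. It is the first cohomology of a rank one local system on the complement of the $n(2g-2)$ zeros of $q$, with non-trivial monodromy around each zero. Hence
$$
\dim H_\zeta=(n+1)(2g-2).
$$

We claim that the classes $[q^{1/n}]$ span $H_\zeta$ as $q$ varies in a small ball. Their span contains their second derivatives. These are non-zero multiples of the classes $[q_1q_2\,q^{1/n-2}]$, with $q_1,q_2\in H^0(K^n)$. Since $\deg K^n\geq2g+1$, the products $q_1q_2$ span $H^0(K^{2n})$ \cite{mumford}. Suppose that $\beta\in H^0(K^{2n})$ and that $\beta q^{1/n-2}$ is exact. Then it equals $d(\tau q^{1/n-1})$ for a meromorphic section $\tau$ of $K^{n-1}$. Comparing orders at the zeros of $q$ shows that $\tau$ is holomorphic. The span therefore has dimension at least
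$$
h^0(K^{2n})-h^0(K^{n-1})=(n+1)(2g-2),
$$
which proves the claim.

Suppose that a rational cycle $c$ has $\re\int_c\lambda_q=0$ throughout the ball. The holomorphic function $\int_c\lambda_q$ is then constant, and by homogeneity it is zero. So $c$ annihilates $H_\zeta$. Being rational, it annihilates all $[\Q(\zeta):\Q]$ Galois conjugates of $H_\zeta$. The lemma follows.
\end{proof}

\begin{theorem}\label{dense}
Let $X$ be any compact Riemann surface of genus $g\geq2$.

(1) For almost every $q\in H^0(X,K^n)$, the Zariski closure of the ray $\{\Psi(s(tq)):t>0\}$ has complex dimension at least
$$
[\Q(\zeta):\Q]\,(n+1)(2g-2).
$$

(2) Suppose that $G$ has type $A_{p-1}$ with $p$ an odd prime, or type $B_{2^k}$, $C_{2^k}$, $G_2$, $F_4$ or $E_8$. Then almost every such ray is Zariski dense in an irreducible component of $\cR(G)$.

(3) For every $G$ as above, the set $\Psi(s(H^0(X,K^n)))$ is not semialgebraic.
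\end{theorem}

\begin{proof}
The limit cone of the ray contains $q$. So (1) follows from Theorem \ref{period-inequality}, Proposition \ref{rank} and Lemma \ref{coxeter-rank}. For the types listed in (2) one has $[\Q(\zeta):\Q]=l$, and the bound in (1) equals $\dim\cR(G)$. The set in (3) has real dimension $(2n-1)(2g-2)$. Its limit cone contains points of period rank at least $(2n+2)(2g-2)$, so Theorem \ref{period-inequality} shows that it is not semialgebraic.
\end{proof}

\subsection{The orders $3$, $4$ and $6$}

The Coxeter numbers of $A_2$, $B_2$ and $G_2$ are $3$, $4$ and $6$. For these groups, the Hitchin components of orbifolds, studied by Alessandrini, Lee and Schaffhauser \cite{ALS}, show that the list in Theorem \ref{crystallographic} cannot be shortened.

\begin{proposition}
For each $n\in\{3,4,6\}$ there are a curve $X$ and a group $G$ such that the fixed locus of $\iota(1,1,\zeta)$ contains a closed subvariety $V\cong\C^{n-2}$ with $\Psi(V)$ semialgebraic.
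\end{proposition}

\begin{proof}
Let $G$ have rank two and Coxeter number $n$, so that $\cB=H^0(K^2)\oplus H^0(K^n)$. Let $X\to\mathbb P^1$ be a Galois cover with group $\Gamma$, branched over exactly three points, each with ramification index $7$. The $\Gamma$-invariant sections of $K^m$ are the sections of a line bundle on $\mathbb P^1$ of degree $-2m+3\lfloor6m/7\rfloor$. For $2\leq m\leq6$ this degree is $m-3$. Hence $\cB^\Gamma$ lies in $H^0(K^n)$ and has dimension $n-2$.

Put $V=s(\cB^\Gamma)$. Both $s$ and $\Psi$ are $\Gamma$-equivariant, and $\Gamma$ acts on $\cR(G)$ by algebraic automorphisms. Thus $\Psi(V)$ is the intersection of $\Psi(s(\cB))$ with the fixed set of $\Gamma$, and it is semialgebraic.
\end{proof}

\end{document}
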